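\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\gp}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}

\title{Twisted conjugacy and orbits in right-angled Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct an automorphism of a right-angled Artin group whose twisted
conjugacy problem is unsolvable, and whose mapping torus has unsolvable
conjugacy problem. In contrast, we show that orbits of elements and of
conjugacy classes can be detected for every endomorphism of every
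right-angled Artin group.
\end{abstract}

\section*{Introduction}

We settle the twisted conjugacy problem for right-angled Artin groups, and
the conjugacy problem for their cyclic extensions, in the negative.

\begin{thm}\label{mainthm}
There exist a right-angled Artin group $A$ of dimension three and an
automorphism $\phi$ of $A$ of linear growth with the following properties.
\begin{itemize}
\item No algorithm decides, given $u\in A$, whether $u=x^{-1}(x\phi)$ for
some $x\in A$. In particular, the twisted conjugacy problem of $A$ is
unsolvable.
\item The mapping torus $A\rtimes_\phi\Z$ has unsolvable conjugacy problem,
and so does each of its subgroups of finite index.
\end{itemize}
\end{thm}

Endomorphisms act on the right, and $u,v$ are \emph{$\phi$-twisted conjugate}
if $v=x^{-1}u(x\phi)$ for some $x$. The group in the theorem is
\begin{equation}\label{shape}
A=(F_{2m}\times\gp{a})*_{\gp{a}}(F_{4m}\times\gp{a}\times\gp{b})
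*_{\gp{b}}(F_m\times\gp{b})
\end{equation}
for a suitable $m$, where $F_n$ is free of rank $n$.

The question comes from the solution of the conjugacy problem in
free-by-cyclic groups by Bogopolski, Martino, Maslakova, and Ventura
\cite{bmmv,bmv}. That solution has two parts, the twisted conjugacy problem
in $F_n$ and Brinkmann's algorithm for detecting automorphic orbits
\cite{br}. Cyclic extensions of one-ended hyperbolic groups were recently
treated by Martino \cite{martino}. Among Artin groups, the twisted conjugacy
problem is solvable for braid groups \cite{gv}, dihedral groups
\cite{crowe2}, and many groups of large type \cite{bv}. For right-angled
Artin groups, Crowe \cite{crowe1} solved it for length-preserving
automorphisms, and to our knowledge the general case has remained open.
Extensions of $F_n$ and of $\Z^4$ with unsolvable conjugacy problem are known
\cite{miller,bmv}, but there the quotient is a nonabelian free group and the
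obstruction is the orbit problem.

In our setting the orbit problem is never the obstruction.

\begin{thm}\label{orbitthm}
Let $G$ be a right-angled Artin group or, more generally, an admissible group
in the sense of Definition~\ref{admdef}. Given an endomorphism $\phi$ of $G$
and elements $u,v\in G$, we can decide
\begin{itemize}
\item whether $u\phi^N=v$ for some $N\geq0$, and
\item whether $u\phi^N$ is conjugate to $v$ for some $N\geq0$.
\end{itemize}
In either case we can compute such an $N$ when there is one. For
right-angled Artin groups, the defining graph may be part of the input.
\end{thm}

Admissible groups include compact special groups, cubulated hyperbolic
groups, and Coxeter groups. Theorem~\ref{orbitthm} was known for free abelian
groups \cite{kl}, for free groups \cite{br,logan,cd1}, and for the products
$F_n\times\Z^m$ \cite{cd2} and $F_n\times F_m$ \cite{ca2}; see \cite{ca1} for
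virtually free groups. It appears to be new already for automorphisms of
right-angled Artin groups.

The proof of Theorem~\ref{mainthm} has a parallel in \cite{br}. In Section~5 of that paper, Brinkmann
decides whether an edge can be slid to a fixed edge. He extends a path $\rho$
one edge at a time, records $\bar\rho(\rho f)$, and stops when the record
repeats or has provably grown too long to shrink back. (Slides come from
\cite{bfh}, and the graph of records from \cite{gt}.) We regard the record as
the memory of a machine, and a generator with $e\phi=p^{-1}eq$ as an
instruction that replaces the record $p$ by $q$. In a right-angled Artin
group, the part of the record that commutes with $e$ passes through the
instruction, and any other part blocks it. This gives the machine counters
and zero tests.

Theorem~\ref{orbitthm} uses the dichotomy behind the orbit algorithm of
\cite{br}: either an orbit is finite, or we can compute a time after which
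the target is out of reach. Brinkmann finds that time with train tracks. We
find it with a representation over $\Z[\lambda]$ in which the degree of the
trace controls the length of a conjugacy class.

Section~\ref{backsec} collects background. In Section~\ref{slidesec}, we turn
counter machines into automorphisms. Section~\ref{tracesec} constructs the
representation, and Section~\ref{orbitsec} uses it to detect orbits. These
two sections are independent of Section~\ref{slidesec}. In
Section~\ref{mainsec}, we deduce both theorems and a consequence for fixed
subgroups.


\section{Right-angled groups and Conway functions}\label{backsec}

The material in this section is standard. We give proofs where we need a
particular form of a statement.

The \emph{right-angled Artin group} of a finite simplicial graph has one
generator for each vertex, and its defining relations say that adjacent
generators commute. Its \emph{dimension} is the largest number of pairwise
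adjacent vertices. Requiring in addition that each generator have order two
yields the \emph{right-angled Coxeter group} of the graph.

\begin{lem}\label{toruslem}
Let $\phi$ be an automorphism of a group $A$, and let
$M=A\rtimes_\phi\gp{t}$, where $t^{-1}xt=x\phi$. Let $u,v\in A$ with
$u\phi=u$, and let $k\geq1$. Then $ut^{-k}$ and $vt^{-k}$ are conjugate in
$M$ if and only if $u$ and $v$ are $\phi^k$-twisted conjugate.
\end{lem}

\begin{proof}
Every element of $M$ has the form $t^jx$ with $x\in A$. Since $t$ commutes
with $u$, we have $(t^jx)^{-1}ut^{-k}(t^jx)=x^{-1}u(x\phi^k)t^{-k}$.
\end{proof}

Suppose that $A$ is obtained from a group $B$ by adjoining a set $E$ of
stable letters, where $e\in E$ centralizes a subgroup $C_e\leq B$. A
\emph{pinch} in a word is a subword $e^{-\epsilon}ce^{\epsilon}$, where
$\epsilon=\pm1$ and $c$ is a word in the generators of $B$ that represents an
element of $C_e$. Let $|x|_E$ be the least number of letters from $E^{\pm1}$
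in a word representing $x$. A word that attains this minimum has no pinch.

\begin{lem}[Britton's Lemma {\cite[Section IV.2]{ls}}]\label{britton}
The group $B$ embeds in $A$. A word that contains a stable letter and
represents an element of $B$ contains a pinch.
\end{lem}

\begin{defn}
A map $g\colon\Z\to\Z$ is a \emph{Conway function} of modulus $m$ if there
are integers $\alpha_r,\beta_r$ such that
\[
g(mn+r)=\alpha_rn+\beta_r\qquad(n\in\Z,\ 0\leq r<m).
\]
Two integers $n,n'$ \emph{merge} if $g^i(n)=g^j(n')$ for some $i,j\geq0$.
\end{defn}

Merging is the equivalence relation generated by the pairs $(n,g(n))$. The
next lemma is a variant of a theorem of Conway \cite{conway}.

\begin{lem}\label{conwaylem}
There is a Conway function for which the set of integers that merge with $0$
is not recursive.
\end{lem}

\begin{proof}
Consider a register machine with lines $0,\ldots,h-1$. Line $0$ halts. Every
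other line $j$ refers to one register and is of one of two kinds. An
\emph{increment} adds one to the register and passes to a line $j'$. A
\emph{test} subtracts one and passes to a line $j'$ if the register is
positive, and passes to a line $j''$ otherwise. By \cite{minsky}, we may
choose the machine so that it is undecidable whether it halts when started at
line $1$ with register contents $(x,0,\ldots,0)$.

Assign distinct primes $\ell_1=2,\ell_2,\ldots,\ell_s$ to the registers. For
$N\in\Z$ and $0\leq j<h$, let
\[
g(hN+j)=\begin{cases}
0&\text{if $j=0$,}\\
h\ell N+j'&\text{if $j$ is an increment,}\\
hN/\ell+j'&\text{if $j$ is a test and $\ell\mid N$,}\\
hN+j''&\text{if $j$ is a test and $\ell\nmid N$,}
\end{cases}
\]
where $\ell$ is the prime of the register of line $j$. This is a Conway
function of modulus $h\ell_1\cdots\ell_s$. If we encode line $j$ with
register contents $(x_i)$ as $h\prod\ell_i^{x_i}+j$, then $g$ performs one
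step of the machine whenever $j\neq0$. Since $g(0)=0$, the integer $2^xh+1$
merges with $0$ exactly when the machine halts on input $x$.
\end{proof}

\begin{defn}\label{admdef}
A group $G$ is \emph{admissible} if it acts properly and cocompactly by
isometries on a proper CAT(0) space, and some subgroup $K_0$ of finite index
in $G$ is an undistorted subgroup of a right-angled Coxeter group $W$.
\end{defn}

A right-angled Artin group acts on the universal cover of its Salvetti
complex and has finite index in an explicit right-angled Coxeter group
\cite{dj}, so it is admissible. Hence so are the fundamental groups of
compact virtually special cube complexes \cite{hw1}, hyperbolic groups that
act properly and cocompactly on CAT(0) cube complexes \cite{agol}, and
finitely generated Coxeter groups \cite{davis,nr,hw2}. Like all CAT(0)
groups, admissible groups are finitely presented and have solvable word and
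conjugacy problems \cite[Section III.$\Gamma$.1]{bh}.

For $w\in W$, let $|w|$ be the word length of $w$, and let $\|w\|$ be the
least length of a conjugate of $w$ in $W$.

\begin{lem}\label{finitelem}
Let $G$ be admissible, and let $k\geq1$ be such that $u^k\in K_0$ for all
$u\in G$. For each $L$, the elements $u\in G$ with $\|u^k\|\leq L$ lie in
finitely many conjugacy classes of $G$.
\end{lem}

\begin{proof}
Fix a point $o$ of the CAT(0) space. Since $K_0$ is undistorted, there is a
constant $C$ such that each $w\in K_0$ moves $o$ by at most $C|w|$. If
$\|u^k\|\leq L$, then $|u^{kn}|\leq nL+O(1)$ as $n\to\infty$. The isometry
$u$ has a fixed point or an axis \cite[II.6.8, II.6.10]{bh}, so it moves some
point by at most $CL$. After conjugating $u$, we may assume that this point
lies in a fixed compact set. By properness, only finitely many elements move
a point of that set by at most $CL$.
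\end{proof}


\section{Computing with slides}\label{slidesec}

Let $Z$ be the free abelian group on $a,b$, let $Q$ be a finite set, and let
$B=F(Q)\times Z$, where $F(Q)$ is free on $Q$. A \emph{state} is an element
of $Q\cup\{1\}\subset B$. A \emph{configuration} is an element $pa^ib^j$ of
$B$, where $p$ is a state. We think of $i$ and $j$ as the contents of two
integer counters.

An \emph{instruction} is a quadruple $e=(p,C,z,q)$, where $p$ and $q$ are
states, $z\in Z$, and $C$ is one of $\gp a$, $\gp b$, and $Z$. It permits the
\emph{moves}
\[
pc\longrightarrow qcz\qquad(c\in C).
\]
Thus $C=\gp a$ requires the second counter to be zero, and $C=\gp b$ requires
the first counter to be zero. A \emph{machine} is a finite set $E$ of
instructions. We write $\approx$ for the equivalence relation on
configurations that its moves generate.

\begin{cons}\label{autcons}
Given a machine $E$, form a graph with vertex set
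$\{a,b\}\sqcup Q\sqcup E$. Join $a$ to $b$, join each element of $Q$ to $a$
and $b$, and join each instruction $(p,C,z,q)$ to those of $a,b$ that lie in
$C$. Let $A$ be the right-angled Artin group of this graph. It is obtained
from $B$ by adjoining, for each instruction $e=(p,C,z,q)$, a stable letter
$e$ that centralizes $C$.

Define $\phi\colon A\to A$ to be the identity on $B$, and let
\[
e\phi=p^{-1}e\,qz\qquad\text{for }e=(p,C,z,q).
\]
Since $C$ is central in $B$, the element $e\phi$ centralizes $C$, so $\phi$
is an endomorphism. For the same reason, $e\mapsto pe(qz)^{-1}$ defines an
endomorphism fixing $B$, and it is inverse to $\phi$. For all $k\in\Z$, we
have
\begin{equation}\label{powers}
e\phi^k=p^{-k}e\,(qz)^k,
\end{equation}
so lengths grow at most linearly under iteration of $\phi$.
\end{cons}

\begin{prop}\label{slideprop}
Let $u,v$ be configurations, and let $k\geq1$. Then $u^k$ and $v^k$ are
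$\phi^k$-twisted conjugate if and only if $u\approx v$.
\end{prop}

\begin{proof}
If $e=(p,C,z,q)$ and $c\in C$, then \eqref{powers} gives
\[
e^{-1}(pc)^k(e\phi^k)=e^{-1}c^ke\,(qz)^k=(qcz)^k.
\]
Twisted conjugacy is an equivalence relation, so this proves one direction.

Conversely, assume that $x^{-1}u^k(x\phi^k)=v^k$, and write $u=sw$, where $s$
is a state and $w\in Z$. We argue by induction on $|x|_E$. Note that the
abelianization of $B$ is free abelian on $Q\cup\{a,b\}$. If $|x|_E=0$, then
$u^k$ and $v^k$ are conjugate in $B$, and abelianizing gives $u=v$.

Otherwise, represent $x$ by a word $ye^\epsilon x'$ with $|x|_E$ stable
letters, where $y\in B$, $e=(p,C,z,q)$, and $\epsilon=\pm1$. Substituting
\eqref{powers}, we obtain a word for $x\phi^k$ with the same number of stable
letters. Neither $\phi$ nor $\phi^{-1}$ increases $|\cdot|_E$, so
$|x\phi^k|_E=|x|_E$, and neither of the two words has a pinch. By
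Lemma~\ref{britton}, the word $x^{-1}u^k(x\phi^k)$ does have a pinch. It must
be formed by the last stable letter of $x^{-1}$ and the first stable letter
of $x\phi^k$.

Assume that $\epsilon=1$. The pinch tells us that $c'=y^{-1}u^ky\,p^{-k}$
lies in $C$. Abelianizing $B$, we find $s=p$ and $c'=w^k$. As $C$ is a direct
factor of $Z$, it follows that $w\in C$. Hence $e$ permits the move from $u$
to $u'=qwz$, and
\[
(ye)^{-1}u^k\bigl((ye)\phi^k\bigr)=c'(qz)^k=(u')^k.
\]

Now assume that $\epsilon=-1$. Since $e^{-1}\phi^k=(qz)^{-k}e^{-1}p^k$, the
pinch tells us that $c'=y^{-1}u^ky\,(qz)^{-k}$ lies in $C$. Abelianizing $B$,
we find $s=q$ and $c'=(wz^{-1})^k$, so that $wz^{-1}\in C$. Hence $e$ permits
the move from $u'=pwz^{-1}$ to $u$, and
\[
(ye^{-1})^{-1}u^k\bigl((ye^{-1})\phi^k\bigr)=c'p^k=(u')^k.
\]

In both cases, $u\approx u'$ and $(x')^{-1}(u')^k(x'\phi^k)=v^k$. Since
$|x'|_E<|x|_E$, the inductive hypothesis gives $u'\approx v$.
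\end{proof}

Our machines cannot test whether a counter is nonzero or positive, and
$\approx$ allows them to run backward. They can nevertheless evaluate Conway
functions, because a loop followed by a zero test performs an exact division.

\begin{cons}\label{machinecons}
Let $g(mn+r)=\alpha_rn+\beta_r$ be a Conway function. Let
$Q=\{p_r,q_r: 0\leq r<m\}$, and let $E$ contain the following five
instructions for each $r$:
\[
\begin{array}{rl}
\text{(I)}&(1,\ \gp a,\ a^{-r},\ p_r),\\
\text{(II)}&(p_r,\ Z,\ a^{-m}b,\ p_r),\\
\text{(III)}&(p_r,\ \gp b,\ 1,\ q_r),\\
\text{(IV)}&(q_r,\ Z,\ a^{\alpha_r}b^{-1},\ q_r),\\
\text{(V)}&(q_r,\ \gp a,\ a^{\beta_r},\ 1).
\end{array}
\]
In the graph of Construction~\ref{autcons}, the vertices other than $a,b$ are
pairwise nonadjacent. Of these, $2m$ are joined only to $a$, $m$ are joined
only to $b$, and $4m$ are joined to both. So $A$ is the group \eqref{shape},
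and its dimension is three.
\end{cons}

\begin{lem}\label{mergelem}
For this machine, $a^n\approx a^{n'}$ if and only if $n$ and $n'$ merge under
$g$.
\end{lem}

\begin{proof}
Using (I)--(V) in this order, we obtain
\[
a^{mn+r}\approx p_ra^{mn}\approx p_rb^n\approx q_rb^n
\approx q_ra^{\alpha_rn}\approx a^{\alpha_rn+\beta_r}.
\]
Here (II) and (IV) are each used $|n|$ times, backward if $n<0$. Hence
$a^n\approx a^{g(n)}$ for all $n$, and merging integers give equivalent
configurations.

For the converse, define the \emph{value} of a configuration by
\[
\nu(a^ib^j)=i,\qquad \nu(p_ra^ib^j)=i+mj+r,\qquad
\nu(q_ra^ib^j)=i+\alpha_rj+\beta_r.
\]
Moves of types (I), (II), (IV), and (V) preserve the value. A move of type
(III) takes $p_rb^j$, of value $mj+r$, to $q_rb^j$, of value $g(mj+r)$. Hence
the values of equivalent configurations merge.
\end{proof}

\begin{rem}
The function with $g(2n)=n$ and $g(2n+1)=3n+2$ yields an explicit
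automorphism $\phi$ of a right-angled Artin group on $16$ generators. The
Collatz conjecture holds if and only if all positive powers of $a$ are
$\phi$-twisted conjugate.
\end{rem}


\section{Measuring length by traces}\label{tracesec}

We now turn to orbits. Traces in families of representations have been used
before to tell conjugacy classes apart, notably in free and surface groups
\cite{llm}. We use the usual deformation of the Tits representation.

Let $W$ be a right-angled Coxeter group with generating set $S$, and let
$d=|S|$. For $x\in S$, define a matrix $\rho(x)$ over $\Z[\lambda]$ by its
action on the basis of row vectors $(e_y)_{y\in S}$:
\[
e_y\,\rho(x)=\begin{cases}
-e_y&\text{if $y=x$,}\\
e_y&\text{if $y\neq x$ and $xy=yx$,}\\
e_y+\lambda e_x&\text{if $xy\neq yx$.}
\end{cases}
\]
These matrices satisfy the defining relations of $W$, so they define a
representation $\rho\colon W\to GL_d(\Z[\lambda])$. Setting $\lambda=2$ gives
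the Tits representation, which is faithful \cite[Appendix D]{davis}. Setting
$\lambda=0$ gives diagonal matrices, so $\rho(w)\equiv1\pmod\lambda$ for
$w\in[W,W]$. We assign degree zero to all constant polynomials.

\begin{lem}\label{degreelem}
For every $w\in W$, the polynomial $\tr\rho(w)$ is constant or has positive
leading coefficient, and $\|w\|\leq d\,(1+\deg\tr\rho(w))$.
\end{lem}

\begin{proof}
We may assume that $w=x_1\cdots x_n$ with $n=\|w\|\geq1$. We read indices
cyclically. If $x_j=x_i$ for distinct indices $j,i$, then some letter
strictly between positions $j$ and $i$ fails to commute with $x_i$, since
otherwise $w$ would have a shorter conjugate.

The trace is the sum, over all sequences $y_0,y_1,\ldots,y_n=y_0$ in $S$, of
the products of the entries $\rho(x_i)_{y_{i-1},y_i}$. Call such a sequence a
\emph{walk} if its product is nonzero. At step $i$, a walk does one of two
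things:
\begin{itemize}
\item It \emph{stays}, that is, $y_i=y_{i-1}$. This is always possible. The
entry is $-1$ if $y_i=x_i$, and $1$ otherwise.
\item It \emph{jumps} to $y_i=x_i$. This is possible exactly when $x_i$ does
not commute with $y_{i-1}$. The entry is $\lambda$.
\end{itemize}

Let $\delta$ be the largest number of jumps in a walk. If $\delta=0$, then
the trace is constant. Assume that $\delta>0$, and that a walk with $\delta$
jumps has the entry $-1$ at step $i$. Let $j$ be the last jump before $i$ in
the cyclic order. Then $x_j=y_j=y_i=x_i$, so there is an index $l$ strictly
between $j$ and $i$ such that $x_l$ does not commute with $x_i$. Change the
walk so that it jumps to $x_l$ at step $l$, stays there, and jumps back to
$x_i$ at step $i$. The new walk has $\delta+2$ jumps, a contradiction. Hence
each walk with $\delta$ jumps contributes $\lambda^\delta$, and the trace has
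degree $\delta$ and positive leading coefficient.

The inequality is clear if $n\leq d$. If $n>d$, then some letter $x$ occurs
at least $n/d$ times, and at least twice. There is a walk that jumps to $x$
at each occurrence of $x$ and jumps away once between consecutive
occurrences. Hence $\delta\geq n/d$.
\end{proof}

\begin{prop}\label{repprop}
Let $G$ be admissible. Then there exist a normal subgroup $K$ of finite index
$k$ and a faithful representation $\sigma\colon G\to GL_D(\Z[\lambda])$ such
that
\begin{enumerate}
\item $K\phi\subseteq K$ for every endomorphism $\phi$ of $G$,
\item $\sigma(w)\equiv1\pmod\lambda$ for all $w\in K$, and
\item the map $[u]\mapsto\tr\sigma(u^k)$ on conjugacy classes of $G$ is
finite-to-one.
\end{enumerate}
\end{prop}

\begin{proof}
Let $K_0\leq W$ be as in Definition~\ref{admdef}. The subgroup
$K_0\cap[W,W]$ has finite index $n$ in $G$. Let $K$ be the intersection of
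the finitely many subgroups of $G$ of index at most $n$. The preimage of such
a subgroup under an endomorphism again has index at most $n$, which gives the
first property.

Let $\sigma$ be induced from $\rho|_K$, so that $D=dk$, and let $T$ be a
transversal of $K$ that contains $1$. Elements outside $K$ permute the $k$
blocks nontrivially. For $w\in K$, the matrix $\sigma(w)$ is block diagonal
with blocks $\rho(\gamma w\gamma^{-1})$, $\gamma\in T$. So $\sigma$ is
faithful and has the second property.

Finally, $\tr\sigma(u^k)=\sum_{\gamma\in T}\tr\rho(\gamma u^k\gamma^{-1})$.
By Lemma~\ref{degreelem}, the leading terms of the nonconstant summands
cannot cancel, and so $\|u^k\|\leq d\,(1+\deg\tr\sigma(u^k))$. The third
property now follows from Lemma~\ref{finitelem}.
\end{proof}


\section{Detecting orbits of endomorphisms}\label{orbitsec}

Fix $G,K,k,\sigma$, and $D$ as in Proposition~\ref{repprop}, and let $\phi$
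be an endomorphism of $G$, given by the images of the generators. We treat
elements and conjugacy classes together, so let $X$ be either $G$ or the set
of conjugacy classes of $G$. Then $\phi$ acts on $X$, and we can decide
equality in $X$. The \emph{orbit} of $u\in X$ is $\{u\phi^n: n\geq0\}$.

The representation $\sigma$ need not be compatible with $\phi$. We therefore
factor it through two kinds of algebras on which $\phi$ does act.

\subsection{Infinite orbits}

We use powers of an augmentation ideal, in the spirit of \cite{bl}. Let $I$
be the augmentation ideal of $\Q[K]$, and let $J=I\,\Q[G]$ be the kernel of
$\Q[G]\to\Q[G/K]$. Since $K$ is normal, we have $J^c=I^c\,\Q[G]$. Since
$K\phi\subseteq K$, the endomorphism $\phi$ acts on
\[
R_c=\Q[G]/J^c=\bigoplus_{\gamma\in T}(\Q[K]/I^c)\,\gamma\qquad(c\geq1),
\]
where $T$ is a transversal of $K$.

These algebras are finite-dimensional and computable. Indeed, take a finite
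presentation of $K$ and write its generators as $1+\xi_i$. Then $\Q[K]/I^c$
is the free algebra on the $\xi_i$, modulo all monomials of degree $c$ and
modulo the relations of $K$. So we can compute a basis of $R_c$, the image of
any element of $G$, the multiplication table, and the matrix of $\phi$.

We define a vector space $V_c$ and a map $\pi_c\colon X\to V_c$ as follows.
\begin{itemize}
\item If $X=G$, then $V_c=R_c$, and $\pi_c(u)$ is the image of $u$.
\item If $X$ is the set of conjugacy classes, then $V_c$ is the quotient of
$R_c$ by the linear span of all $xy-yx$, and $\pi_c([u])$ is the image of
$u^k$.
\end{itemize}
In both cases, $\phi$ acts linearly on $V_c$, and $\pi_c$ is equivariant.

\begin{lem}\label{fiberlem}
The map $(\pi_c)_{c\geq1}\colon X\to\prod_cV_c$ is finite-to-one.
\end{lem}

\begin{proof}
Extend $\sigma$ linearly to $\Q[G]$. It sends $J$ to matrices divisible by
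$\lambda$, so its reduction modulo $\lambda^c$ factors through $R_c$. Hence
$\pi_c(u)$ determines $\sigma(u)$ modulo $\lambda^c$ in the first case, and
$\pi_c([u])$ determines $\tr\sigma(u^k)$ modulo $\lambda^c$ in the second.
Now apply Proposition~\ref{repprop}.
\end{proof}

A vector $y\in V_c$ is \emph{periodic} if $y\phi^n=y$ for some $n\geq1$.

\begin{lem}\label{periodlem}
There exists $\mu\geq1$, independent of $c$, such that $\phi^\mu$ fixes every
periodic vector of $V_c$.
\end{lem}

\begin{proof}
Let $\mathbb{F}$ be the number field generated by the eigenvalues of $\phi$
on the finite-dimensional spaces $I/I^2$ and $\Q[G]/J$. Multiplication
induces equivariant surjections
\[
(I/I^2)^{\otimes i}\otimes\Q[G]/J\longrightarrow J^i/J^{i+1}\qquad(i\geq0).
\]
Hence all eigenvalues of $\phi$ on $R_c$, and therefore on $V_c$, lie in
$\mathbb{F}$. Let $\mu$ be the order of the finite group of roots of unity in
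$\mathbb{F}$. On the span of the orbit of a periodic vector, $\phi$ has
finite order. It is therefore diagonalizable there over $\mathbb{C}$, and its
eigenvalues are roots of unity in $\mathbb{F}$. So $\phi^\mu$ is the identity
on this span.
\end{proof}

\begin{lem}\label{dicholem}
If the orbit of $v\in X$ is infinite, then $\pi_c(v)$ fails to be periodic
for some $c$.
\end{lem}

\begin{proof}
Otherwise, Lemma~\ref{periodlem} gives $\pi_c(v\phi^{\mu n})=\pi_c(v)$ for
all $c$ and $n$. By Lemma~\ref{fiberlem}, two of the elements
$v\phi^{\mu n}$ coincide, so the orbit of $v$ is finite.
\end{proof}

In $V_c$ we can use the following theorem of Kannan and Lipton.

\begin{thm}[\cite{kl}]\label{klthm}
Given a square rational matrix $P$ and rational vectors $x,y$, we can decide
whether $xP^N=y$ for some $N\geq0$.
\end{thm}

If there is such an $N$, we can find it by trial. Taking $x=yP$, we can also
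decide whether $y$ is periodic.

\subsection{Finite orbits}

Since $\phi$ need not be injective on $X$, an orbit may enter a cycle only
after a long time. The next lemma deals with this possibility by a familiar
Noetherian argument.

\begin{lem}\label{taillem}
Given $u\in X$ and $p\geq1$, we can algorithmically establish one of the
following two statements.
\begin{itemize}
\item The orbit of $u$ is finite.
\item We have $u\phi^{n+p}\neq u\phi^n$ for all $n\geq0$.
\end{itemize}
\end{lem}

\begin{proof}
Take a $D\times D$ matrix of commuting indeterminates for each generator of
$G$ and for each inverse of a generator. Let $\cO$ be the polynomial ring
over $\Q$ in these indeterminates, modulo the equations which say that the
matrices define a representation of $G$. We obtain a representation
$\tau\colon G\to GL_D(\cO)$. Every representation of $G$ in $GL_D$ of a
commutative $\Q$-algebra arises from $\tau$ by a unique homomorphism from
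$\cO$ to that algebra.

In particular, the representation $x\mapsto\tau(x\phi)$ yields a computable
endomorphism $\Phi$ of $\cO$ with $\tau(x\phi)=\tau(x)\Phi$, where $\Phi$
acts entrywise. Define $\chi(x)=\tau(x)$ if $X=G$, and
$\chi([x])=\tr\tau(x^k)$ otherwise. Then $\chi(u\phi)=\chi(u)\Phi$. Since
$\sigma$ arises from $\tau$, Proposition~\ref{repprop} shows that $\chi$ is
finite-to-one.

The ideals $\ker\Phi^n$ form an ascending chain in the Noetherian ring $\cO$.
Using Gr\"obner bases \cite[Chapter 2]{al}, we compute them until we find
$n_0$ with $\ker\Phi^{n_0}=\ker\Phi^{n_0+1}$. Taking preimages under $\Phi$
shows that $\ker\Phi^n=\ker\Phi^{n_0}$ for all $n\geq n_0$. Now we test
whether
\[
\bigl(\chi(u\phi^p)-\chi(u)\bigr)\Phi^{n_0}=0.
\]
If so, then $\chi(u\phi^{n_0+pn})$ does not depend on $n\geq0$, and the orbit
of $u$ is finite because $\chi$ is finite-to-one. If not, then no power of
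$\Phi$ annihilates $\chi(u\phi^p)-\chi(u)$, and the second statement holds.
\end{proof}

\subsection{The algorithm}

\begin{prop}\label{orbitprop}
Given $u,v\in X$, we can decide whether $u\phi^N=v$ for some $N\geq0$, and we
can compute such an $N$ if there is one.
\end{prop}

\begin{proof}
We run two searches in parallel. The first looks for $c$ such that $\pi_c(v)$
is not periodic. The second looks for $i\geq0$ and $p\geq1$ such that
$v\phi^{i+p}=v\phi^i$. By Lemma~\ref{dicholem}, at least one of them
succeeds.

Assume that the first search succeeds. The equation
$\pi_c(u)\phi^N=\pi_c(v)$ has at most one solution, since two solutions would
make $\pi_c(v)$ periodic. We apply Theorem~\ref{klthm}. If there is no
solution, then the answer is negative. Otherwise, we compute the solution $N$
and test whether $u\phi^N=v$.

Assume that the second search succeeds. If $u\phi^N=v$, then
$u\phi^{N+i+p}=u\phi^{N+i}$. We apply Lemma~\ref{taillem} to $u$ and $p$. If
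it establishes the second statement, then the answer is negative. If it
establishes the first, then we list $u,u\phi,u\phi^2,\ldots$ up to the first
repetition and look for $v$ in the list.
\end{proof}


\section{Proofs of the main results}\label{mainsec}

\begin{proof}[Proof of Theorem~\ref{mainthm}]
Let $g$ be the function of Lemma~\ref{conwaylem}. Let $A$ and $\phi$ be
obtained from $g$ by Constructions~\ref{machinecons} and~\ref{autcons}, and
let $M=A\rtimes_\phi\gp t$. By Lemma~\ref{mergelem},
Proposition~\ref{slideprop}, and Lemma~\ref{toruslem}, the following are
equivalent for all $n\in\Z$ and $k\geq1$:
\begin{enumerate}
\item $n$ merges with $0$ under $g$.
\item $a^{kn}$ is $\phi^k$-twisted conjugate to $1$.
\item $a^{kn}t^{-k}$ is conjugate to $t^{-k}$ in $M$.
\end{enumerate}
The first condition is undecidable. Taking $k=1$ in the second gives the
first assertion of the theorem.

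Now let $M'$ be a subgroup of finite index in $M$, possibly $M$ itself.
Choose $k\geq1$ such that $M'$ contains the $k$-th power of every element of
$M$, and write $M=\gamma_1M'\cup\cdots\cup\gamma_sM'$. The elements
$a^{kn}t^{-k}=(a^nt^{-1})^k$ and $\gamma_i^{-1}t^{-k}\gamma_i$ lie in $M'$,
and we can write them as words in the generators of $M'$. The third condition
holds if and only if $a^{kn}t^{-k}$ is conjugate in $M'$ to one of the $s$
elements $\gamma_i^{-1}t^{-k}\gamma_i$. Hence the conjugacy problem of $M'$
is unsolvable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{orbitthm}]
The two assertions are Proposition~\ref{orbitprop} for the two choices of
$X$. The algorithm uses a finite presentation of $G$, solutions of its word
and conjugacy problems, the map onto the finite group $G/K$, and the integer
$D$. For a right-angled Artin group, the embedding of \cite{dj} is explicit,
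so all of these can be computed from the graph.
\end{proof}

Fixed subgroups of automorphisms of free groups can be computed \cite{bm}.
Adjoining a free generator, as in \cite{bmmv}, we see that even a simple
question about fixed subgroups is undecidable in right-angled Artin groups.

\begin{cor}
Let $A$ be the group of Theorem~\ref{mainthm}. No algorithm decides, given an
automorphism of $A*\gp z$, whether it fixes an element outside $A$.
\end{cor}

\begin{proof}
Given $u\in A$, extend $\phi$ to an automorphism $\psi$ of $A*\gp z$ by
$z\psi=u^{-1}zu$. If $u(x\phi)=x$ for some $x\in A$, then $\psi$ fixes
$x^{-1}zx$. Conversely, let $w=x_0z^{n_1}x_1\cdots z^{n_r}x_r$ be in normal
form, with $r\geq1$ and with $x_0,x_r$ possibly trivial. The normal form of
$w\psi$ ends in $z^{n_r}u(x_r\phi)$, so $w\psi=w$ implies $u(x_r\phi)=x_r$.
Hence $\psi$ fixes an element outside $A$ if and only if $u$ is
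$\phi$-twisted conjugate to $1$.
\end{proof}

In dimension one, the twisted conjugacy problem is solvable \cite{bmmv}. We
do not know whether Theorem~\ref{mainthm} has an analogue in dimension two.

\end{document}
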